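\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.8in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dr}{\Delta_\rho}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Global existence and growth rates for reaction-diffusion equations]
{Optimal conditions for global existence and sharp growth rates for
reaction-diffusion equations:\\ an approach via Faber--Krahn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35K57. Secondary: 35B44, 58J35, 35K65, 35R01.}
\keywords{Porous medium equation with reaction. Riemannian manifolds.
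Faber--Krahn inequality. Global existence. Blowup rates.}

\begin{abstract}
We study $u_t=\Delta u^m+u^p$, with $1<p<m$, on complete noncompact Riemannian
manifolds. Grillo, Meglioli and Punzo proved that the Sobolev and Poincar\'e
inequalities yield global solutions for $L^m$ data, with an $L^\infty$ bound that
grows exponentially in time. We prove global existence, for a class of data
containing every $L^q$ with $1\le q<\infty$, under a Faber--Krahn inequality whose
function $\Lambda$ satisfies $\int^\infty\Lambda(v)^{(p-1)/(m-p)}\,dv/v=\infty$.
This condition is optimal: whenever the integral converges, there is a manifold
satisfying the inequality, up to a constant factor, on which all nontrivial
solutions blow up in finite time. Under the Sobolev and Poincar\'e inequalities we
improve the exponential bound to $t^{1/(m-p)}$. If moreover the Ricci curvature is
bounded below, every nontrivial $L^q$ datum produces exactly this growth. For the
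Euclidean equation with density $|x|^{-2}(\log|x|)^\alpha$, $\alpha\ge0$, we show
that global existence holds if and only if $\alpha\le(m-p)/(p-1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension
$N\ge2$, with Riemannian measure $\mu$. We study nonnegative solutions of
\begin{equation}\label{pb}
\begin{cases}
u_t=\Delta u^m+u^p&\text{in }M\times(0,\infty),\\
u=u_0&\text{in }M\times\{0\},
\end{cases}
\end{equation}
where throughout
\[
1<p<m,\qquad \sigma:=\frac{p-1}{m-p}.
\]
The existing theory rests on the Poincar\'e inequality and, for $N\ge3$, on the
Sobolev inequality. They require, for all $f\in C_c^\infty(M)$,
\begin{align}
C_p\|f\|_2&\le\|\nabla f\|_2,\tag{P}\label{P}\\
C_s\|f\|_{2N/(N-2)}&\le\|\nabla f\|_2.\tag{S}\label{S}
\end{align}
We shall work instead with the \emph{Faber--Krahn inequality} associated with a
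nonincreasing function $\Lambda:(0,\infty)\to(0,\infty)$:
\begin{equation}\tag{FK}\label{FK}
\Lambda(v)\|f\|_2^2\le\|\nabla f\|_2^2\qquad
\text{for all } f\in\mathrm{Lip}_c(M)\text{ with }\mu\{f\ne0\}\le v .
\end{equation}
Inequality \eqref{P} is the case $\Lambda\equiv C_p^2$. By H\"older's inequality,
\eqref{S} gives $\Lambda(v)=C_s^2v^{-2/N}$.

Since $p<m$, diffusion prevails over reaction where $u$ is large, provided the mass
produced can be carried away. In a bounded Euclidean domain with Dirichlet
conditions, solutions are global \cite{Sacks}. In $\R^N$, all nontrivial solutions
blow up in finite time \cite{SGKM}. Grillo, Muratori and Punzo \cite{GMuP} found an
intermediate behaviour on Cartan--Hadamard manifolds with pinched negative
curvature. For bounded, compactly supported data they obtained an upper bound of
order $t^{1/(m-2p+1)}$ if $p<\frac{m+1}2$, and an exponential one if
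$p=\frac{m+1}2$. For large data and all $p<m$ they obtained lower bounds of order
$t^\alpha$, for any $\alpha<\frac1{m-1}$.

The starting point of this paper is the work of Grillo, Meglioli and Punzo
\cite{GMP}. Their main result, \cite[Theorem 2.2]{GMP}, states that under \eqref{P}
and \eqref{S} every $u_0\in L^m(M)$ gives rise to a global solution, with
\begin{equation}\label{old}
\|u(t)\|_\infty\le c_1e^{c_2t}\Big\{\|u_0\|_m^{\frac{2m}{2m+N(m-p)}}
+\|u_0\|_m^{\frac{2m}{2m+N(m-1)}}\,t^{-\frac N{2m+N(m-1)}}\Big\}.
\end{equation}
They deduce that large data blow up everywhere in infinite time on the manifolds of
\cite{GMuP}. In \cite[Section 1.3]{GMP} they ask whether $L^m$ can be replaced by
$L^q$, and whether small data blow up too. The later papers \cite{GMP2,MOP} concern
the range $p>m$ and its doubly nonlinear analogue. To our knowledge \cite{GMuP,GMP}
remain the best results for $p<m$.

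\subsection{Qualitative statements of the results on manifolds}

\begin{itemize}
\item Global existence needs neither \eqref{P} nor \eqref{S}. It follows from
\eqref{FK} and the Osgood-type condition
\begin{equation}\tag{O}\label{O}
\int_1^\infty\Lambda(v)^{\sigma}\,\frac{dv}v=\infty ,
\end{equation}
for a class of data that contains $L^q(M)$ for all $q\in[1,\infty)$
(Theorem \ref{main}). This answers the first question of \cite{GMP}.
\item Under \eqref{P} and \eqref{S}, the exponential growth in \eqref{old} can be
replaced by $t^{1/(m-p)}$, and the dependence on large data becomes logarithmic
(Theorem \ref{PS}).
\item All nontrivial solutions tend to $+\infty$ if and only if
$-\Delta W=W^{p/m}$ has no positive solution. This is the case on every
stochastically complete manifold. If the Ricci curvature is bounded below, they grow
at least like $t^{1/(m-p)}$ (Theorem \ref{blowup}). This answers the second question
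of \cite{GMP} and identifies the growth rate, which was not known even on the
hyperbolic space.
\item Condition \eqref{O} cannot be weakened, and the upper bound of Theorem
\ref{main} is attained for every sufficiently regular $\Lambda$
(Theorem \ref{sharp}).
\end{itemize}

As in \cite{Sacks,GMP}, we approximate by Dirichlet problems and combine an
Aronson--B\'enilan inequality with an elliptic estimate of Stampacchia type. The use
of a general function $\Lambda$ follows Grigor'yan \cite{Gr94}; see \cite{AT} for
degenerate equations without reaction. We also borrow the test functions of
Boccardo and Gallou\"et \cite{BG}, the substitution $W\mapsto W^{1-p/m}$ of Brezis and
Kamin \cite{BK}, and the use of compactly supported barriers from \cite{GMuP}.

Two further ideas lead to the sharp results. For upper bounds, we cut the solution at
a level $K$ with $K^{m-p}\Lambda(Y)\asymp1$, where $Y$ is its current mass. Diffusion
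absorbs the reaction above that level, so $Y$ needs a time of order
$K^{1-p}\asymp\Lambda(Y)^\sigma$ to double. For lower bounds, a barrier is used only
to locate the front. The height behind the front is then recovered by comparing
$u^{m-p}$ with the mean exit time of Brownian motion.

\subsection{Qualitative statements of the results for weighted Euclidean equations}

The same proofs apply to
\begin{equation}\label{pbw}
\begin{cases}
\rho\,u_t=\Delta u^m+\rho\,u^p&\text{in }\R^N\times(0,\infty),\\
u=u_0&\text{in }\R^N\times\{0\},
\end{cases}
\end{equation}
where $N\ge3$ and $\rho$ is smooth and positive. If $\rho\asymp|x|^{-a}$ at infinity,
finite time blowup occurs for $0\le a<2$ \cite{MP1}, and global existence holds for
$a\ge2$ \cite{GMP}. The borderline densities $\rho\asymp|x|^{-2}(\log|x|)^\alpha$,
$\alpha>0$, violate the weighted Poincar\'e inequality. They were considered in
\cite{MP2} for $\alpha>1$ and $p>m$. For $p<m$ we find the threshold
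$\alpha=1/\sigma$, together with the growth rates (Theorem \ref{log}).

\subsection{On some open problems}
Condition \eqref{O} is optimal among conditions on $\Lambda$, but we do not claim that
it is necessary on each individual manifold. For instance, we do not know the exact
range of global existence on the group $\mathrm{Sol}$ (see Remark \ref{rem}). We also
leave open whether $t^{-1/(m-p)}u(x,t)$ converges on the hyperbolic space.

\subsection{Organization of the paper}
The results are stated in Section \ref{statements}. Section \ref{elliptic} contains
the elliptic estimates, and Section \ref{Lq} the estimates for the approximating
problems. The theorems on manifolds are proved in Section \ref{proofs}, and those on
\eqref{pbw} in Section \ref{weights}.

\section{Preliminaries and statement of main results}\label{statements}

\begin{definition}\label{def}
Let $0\le u_0\in L^1_{\rm loc}(M)$. A \emph{global solution} of \eqref{pb} is a
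nonnegative $u\in L^m_{\rm loc}(M\times[0,\infty))$ such that, for all
$\varphi\in C_c^\infty(M\times[0,\infty))$,
\[
\int_0^\infty\!\!\int_M\big(u\varphi_t+u^m\Delta\varphi+u^p\varphi\big)\,d\mu\,dt
+\int_Mu_0\,\varphi(\cdot,0)\,d\mu=0 .
\]
\end{definition}

Fix an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$ by smooth connected
open sets. Let $u_j$ solve the equation in $\Omega_j$, with zero boundary values and
datum $\min\{u_0,j\}$, and extend it by zero. The $u_j$ are global, bounded and
nondecreasing in $j$ (see Section \ref{Lq}). As in \cite{GMuP}, we call
\[
u:=\lim_{j\to\infty}u_j:M\times(0,\infty)\to[0,\infty]
\]
the \emph{minimal solution}. All the theorems below refer to it. The letters $c,C$
denote positive constants that may depend on $m,p,q$ and on the geometric data, but
never on $u_0$, $t$ or $j$.

Let $X$ be the set of measurable $u_0\ge0$ such that $(u_0-\eps)_+\in L^1(M)$ for every
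$\eps>0$. For $u_0\in X$ put
\[
\eps_t:=(1+(p-1)t)^{-\frac1{p-1}},\qquad
L(t):=\log\big(2+\|(u_0-\eps_t)_+\|_1\big).
\]
The class $X$ contains the nonnegative continuous functions vanishing at infinity.
It also contains every nonnegative $u_0\in L^q(M)$, $1\le q<\infty$, since
$(u_0-\eps)_+\le\eps^{1-q}u_0^q$. As $\eps_t\ge e^{-t}$, in that case
\begin{equation}\label{ell}
L(t)\le q\,(t+\ell),\qquad\text{where }\ell:=\log(2+\|u_0\|_q).
\end{equation}

Boundedness of solutions will require the following condition on small volumes,
which is implied by \eqref{S}:
\begin{equation}\tag{U}\label{U}
\int_0^1\frac{dv}{v\Lambda(v)}<\infty .
\end{equation}
Under \eqref{O} and \eqref{U} we define increasing functions $V$, $\Psi$, $H$ by
\[
\int_1^{V(t)}\Lambda(v)^\sigma\frac{dv}v=t,\qquad
\Psi(y):=\int_0^y\frac{dv}{v\Lambda(v)},\qquad H(t):=\Psi(V(t)).
\]
Note that $V$ needs only \eqref{O}, and $\Psi$ only \eqref{U}.

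\begin{theorem}\label{main}
Assume \eqref{FK} and \eqref{O}, and let $u_0\in X$. Then $u$ is a global solution of
\eqref{pb}. For all $t>0$, with $\bar t:=C(t+L(t))$,
\begin{equation}\label{mass}
\|(u(t)-1)_+\|_1\le V(\bar t).
\end{equation}
If $u_0\in L^q(M)$, $1\le q<\infty$, then also $\|u(t)\|_q^q\le V(C(t+\ell))$.
If \eqref{U} holds, then for all $u_0\in X$ and $t>0$
\begin{equation}\label{sup}
\|u(t)\|_\infty\le C\Big\{H(\bar t)^{\frac1{m-p}}
+\Big(\frac{H(\bar t)}t\Big)^{\frac1{m-1}}\Big\}.
\end{equation}
\end{theorem}

In particular, \eqref{P} alone implies global existence. Under the hypotheses of
\cite{GMP} the estimates take the following form.

\begin{theorem}\label{PS}
Let $N\ge3$ and assume \eqref{P} and \eqref{S}. Let $0\le u_0\in L^q(M)$,
$1\le q<\infty$. Then $u$ is a global solution and, for all $t>0$,
\begin{equation}\label{poly}
\|u(t)\|_\infty\le C\Big\{(t+\ell)^{\frac1{m-p}}
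+\Big(\frac\ell t\Big)^{\frac1{m-1}}\Big\},\qquad \ell=\log(2+\|u_0\|_q).
\end{equation}
Moreover $\|u(t)\|_q\le2e^{Ct}\|u_0\|_q$, and
\begin{equation}\label{short}
\|u(t)\|_\infty\le Ce^{Ct}\Big\{\|u_0\|_q^{\frac{2q}{2q+N(m-p)}}
+\|u_0\|_q^{\frac{2q}{2q+N(m-1)}}\,t^{-\frac N{2q+N(m-1)}}\Big\}.
\end{equation}
\end{theorem}

For $q=m$, \eqref{short} is \eqref{old}. The next result shows that the exponent
$\frac1{m-p}$ in \eqref{poly} is exact.

\begin{theorem}\label{blowup}
Let $M$ be any complete, connected, noncompact manifold, and let $u_0\ge0$,
$u_0\not\equiv0$.
\begin{enumerate}
\item[(i)] If $-\Delta W=W^{p/m}$ has no positive solution on $M$, then
$u(t)\to+\infty$ locally uniformly as $t\to\infty$. This is the case if $M$ is
stochastically complete. If a positive solution $W$ exists and $u_0$ is bounded with
compact support, then $u\le AW^{1/m}$ for some constant $A$.
\item[(ii)] Let $o\in M$. Suppose that the Ricci curvature is bounded below, or that
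$o$ is a pole and the radial Ricci curvature is bounded below. Then there is
$t_0=t_0(u_0)$ such that
\[
u(x,t)\ge c\,t^{\frac1{m-p}}\qquad\text{for } t\ge t_0,\ d(x,o)\le ct .
\]
If in addition \eqref{P} and \eqref{S} hold and $u_0\in L^q(M)$, $1\le q<\infty$,
then, after enlarging $t_0$,
\[
c\,t^{\frac1{m-p}}\le u(x,t)\le\|u(t)\|_\infty\le C\,t^{\frac1{m-p}}
\qquad\text{for } t\ge t_0,\ d(x,o)\le ct .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $N\ge3$. Let $\Lambda:(0,\infty)\to(0,\infty)$ be nonincreasing, with
$\Lambda(v)=\Lambda(1)v^{-2/N}$ for $v\le1$. There is a complete $N$-dimensional
manifold which satisfies \eqref{S}, satisfies \eqref{FK} with the function
$c\Lambda$, and has the following properties for every $u_0\ge0$, $u_0\not\equiv0$.
\begin{enumerate}
\item[(i)] If \eqref{O} fails, then $u\equiv+\infty$ from some finite time on.
\item[(ii)] If \eqref{O} holds and $v^{2/N}\Lambda(v)$ is nondecreasing, then on each
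compact set $u(x,t)\ge c\,H(ct)^{1/(m-p)}$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
(a) Let $M$ be a regular covering of a compact manifold, with deck group of
exponential growth. The isoperimetric inequality of \cite{CSC} and Cheeger's
inequality give \eqref{FK}, with $\Lambda(v)=cv^{-2/N}$ for $v\le1$ and
$\Lambda(v)=c(1+\log v)^{-2}$ for $v\ge1$. Hence Theorem \ref{main} applies whenever
$p\le\frac{m+2}3$. If the group is amenable, as happens for $M=\mathrm{Sol}$, then
\eqref{P} fails \cite{Br} and \cite{GMP} does not apply.

(b) Inequalities \eqref{P} and \eqref{S} alone do not force blowup. The model manifold
with warping function $\psi(r)=e^{r^4}\sinh r$ has sectional curvature at most $-1$.
On it, $E(r)=\int_r^\infty\psi(\tau)^{1-N}\int_0^\tau\psi^{N-1}\,d\tau$ is a bounded
solution of $-\Delta E=1$. So $A(1+E)^{1/m}$ is a stationary supersolution for large
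$A$, and bounded data give bounded solutions.

(c) Let $w\ge0$ be a locally bounded weak solution of the equation for $t>0$, with
$w^m\in L^2_{\rm loc}(0,\infty;H^1_{\rm loc})$. By comparison on $\Omega_j$,
$w(\cdot+\tau)$ lies above the minimal solution with datum $w(\tau)$. Thus our lower
bounds hold for all nontrivial solutions in this class. In Theorem \ref{sharp}(i) no
such solution exists.
\end{remark}

\subsection{Weighted equations in the Euclidean space}
Let $N\ge3$ and $0<\rho\in C^\infty(\R^N)$. For problem \eqref{pbw}, measures of sets
and norms of functions are taken with respect to $\rho\,dx$, and norms of gradients
with respect to $dx$. In Definition \ref{def}, $\Delta$ becomes $\rho^{-1}\Delta$ and
$d\mu$ becomes $\rho\,dx$.

\begin{theorem}\label{mainw}
With these conventions, Theorems \ref{main} and \ref{PS} hold for \eqref{pbw}. So does
the dichotomy of Theorem \ref{blowup}(i), with the equation $-\Delta W=\rho W^{p/m}$.
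\end{theorem}

\begin{theorem}\label{log}
Let $\rho\asymp|x|^{-2}(\log|x|)^\alpha$ as $|x|\to\infty$, with $\alpha\ge0$. Let
$0\le u_0\in L^q(\rho\,dx)$, $1\le q<\infty$, $u_0\not\equiv0$. Then $u$ is a global
solution if and only if $\alpha\le\frac{m-p}{p-1}$. More precisely, for $x$ in any
compact set and all large $t$:
\begin{enumerate}
\item[(i)] if $\alpha<\frac{m-p}{p-1}$, then
$ct^\gamma\le u(x,t)\le\|u(t)\|_\infty\le Ct^\gamma$, where
$\gamma=\frac{1+\alpha}{m-p-\alpha(p-1)}$;
\item[(ii)] if $\alpha=\frac{m-p}{p-1}$, then
$e^{ct}\le u(x,t)\le\|u(t)\|_\infty\le e^{Ct}$;
\item[(iii)] if $\alpha>\frac{m-p}{p-1}$, then $u(t)\equiv+\infty$ on $\R^N$.
\end{enumerate}
\end{theorem}

\section{Auxiliary results for elliptic problems}\label{elliptic}

From now on we treat both problems at once. Let $\rho$ be smooth and positive on $M$,
with $\rho\equiv1$ for \eqref{pb}. Put $d\nu=\rho\,d\mu$ and $\Dr=\rho^{-1}\Delta$.
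Measures of sets and norms of functions refer to $\nu$, while norms of gradients
refer to $\mu$. The letter $\Omega$ denotes a smooth, connected, relatively compact
open set.

\begin{lemma}\label{stamp}
Assume \eqref{FK} and \eqref{U}. Let $0\le w\in C(\overline\Omega)$ vanish on
$\partial\Omega$. Suppose that in $\{w>0\}$ the function $w$ is smooth and satisfies
$-\Dr w\le f$, where $f>0$ is a constant. Then, for every $k>0$,
\[
\max w\le k+3f\,\Psi\big(2\nu\{w>k\}\big).
\]
\end{lemma}

\begin{proof}
We may assume $v_0:=\nu\{w>k\}>0$. Put $v_i=2^{-i}v_0$, $k_0=k$ and
$k_{i+1}=k_i+2f/\Lambda(v_i)$. We show by induction that $\nu\{w>k_i\}\le v_i$. If this
holds for $i$, we test the inequality with $\phi=(w-k_i)_+\in\mathrm{Lip}_c(\Omega)$
and get
\[
\frac{\Lambda(v_i)}{v_i}\|\phi\|_1^2\le\Lambda(v_i)\|\phi\|_2^2
\le\|\nabla\phi\|_2^2\le f\|\phi\|_1 .
\]
Hence $\nu\{w>k_{i+1}\}\le\|\phi\|_1/(k_{i+1}-k_i)\le v_i/2$, which closes the
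induction. Therefore $\max w\le k+2f\sum_i\Lambda(v_i)^{-1}$. By monotonicity,
$\Lambda(v_i)^{-1}\log2\le\Psi(2v_i)-\Psi(v_i)$. Since $2/\log2<3$, the claim follows.
\end{proof}

For an open set $U\Subset M$, let $E_U\in H^1_0(U)$ solve $-\Dr E_U=1$. This is the
mean exit time from $U$. Our lower bounds use the following hypothesis.

\medskip\noindent
\textbf{(G)} \emph{There are a proper, locally Lipschitz function $s:M\to[0,\infty)$, a
positive nonincreasing $D\in C^1([0,\infty))$ and $b\ge1$ such that $|D'|\le bD$ and,
in $\{s>1\}$,}
\[
b^{-1}D(s)\le\rho^{-1}|\nabla s|^2\le bD(s)\ \text{ a.e.},\qquad
\Dr s\le bD(s)\ \text{ in the sense of distributions}.
\]

\begin{lemma}\label{exit}
\begin{enumerate}
\item[(i)] If $\sup_UE_U(x)=\infty$ for some $x$, then $-\Dr W=W^{p/m}$ has no positive
solution on $M$.
\item[(ii)] Assume \textup{(G)}. For $R>2$ and $U=\{s<R\}$,
\[
E_U(x)\ge\frac1{3b^2}\int_{\max\{s(x),2\}}^R\frac{d\tau}{D(\tau)}\qquad\text{in }U .
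\]
In particular, the hypothesis of \textup{(i)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $W$ is a positive solution, then $w=\frac m{m-p}W^{1-p/m}$ satisfies
$-\Dr w\ge1$. So $E_U\le w$ for every $U$.

(ii) Let $\psi(\tau)=\min\{1,(\tau-1)_+\}/D(\tau)$ and
$e(x)=\int_{s(x)}^R\psi\,d\tau$, so that $e\in H^1_0(U)$. We have $\psi=0$ on $[0,1]$,
$0\le D\psi\le1$ and $0\le D\psi'\le1+b$. Hence, weakly in $U$,
\[
-\Dr e=\psi(s)\Dr s+\psi'(s)\rho^{-1}|\nabla s|^2\le b+b(1+b)\le3b^2 .
\]
The maximum principle gives $e\le3b^2E_U$. Finally, $\int^\infty d\tau/D=\infty$
because $D\le D(0)$.
\end{proof}

\section{$L^q$ and smoothing estimates}\label{Lq}

In this section $u$ is the solution of
\begin{equation}\label{dir}
u_t=\Dr u^m+u^p\ \text{ in }\Omega\times(0,\infty),\qquad
u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(0)=u_0,
\end{equation}
with $0\le u_0\in L^\infty(\Omega)$. We use the following standard facts, see
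\cite{ACP,Sacks,Vaz} and \cite[Section 2]{GMuP} for the first, and \cite{DB} for the
second.

\begin{enumerate}
\item[(D1)] Problem \eqref{dir} has a unique weak solution, which is continuous in time
with values in $L^1(\Omega)$ and has $u^m\in L^2(0,T;H^1_0(\Omega))$. Bounded weak
subsolutions and supersolutions obey the comparison principle. The solution is global
and bounded, because $A(1+E_\Omega)^{1/m}$ is a supersolution for large $A$.
\item[(D2)] For each $\tau>0$, $u$ is uniformly continuous on
$\overline\Omega\times[\tau,\infty)$. By parabolic regularity it is smooth where $u>0$
and $t>0$.
\end{enumerate}
For $\lambda\ge1$, the function $\lambda u(x,\lambda^{m-1}t)$ solves the equation with
$u^p$ replaced by $\lambda^{m-p}u^p$. It is therefore a supersolution, and lies above
$u$. This classical scaling argument gives the Aronson--B\'enilan property:
\begin{equation}\label{AB}
t\mapsto t^{\frac1{m-1}}u(x,t)\ \text{ is nondecreasing},\qquad
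-\Dr u^m\le u^p+\frac u{(m-1)t}\ \text{ in }\{u>0\}.
\end{equation}

Fix $q\ge1$, $T>0$ and a solution $a:[0,T]\to[0,1]$ of $a'=a^p$. The choice $a\equiv0$
is allowed. Set
\[
w=(u-a(t))_+,\qquad Y(t)=\int_\Omega w^q\,d\nu,\qquad
\kappa=\min\Big\{m-p,\frac1N\Big\},\qquad\beta=\frac{m+q-1-\kappa}2 .
\]

\begin{lemma}\label{energy}
Assume \eqref{FK}. There are $c,C_0,C_1>0$, depending only on $m,p,q,N,\Lambda(1)$,
with the following property. Let $y\ge1$, and suppose that $Y\le y$ on
$[t_1,t_2]\subset[0,T]$. Put $K=(C_1/\Lambda(y))^{1/(m-p)}$ and
$z=(w^\beta-K^\beta)_+$. Then
\[
Y(t_2)+c\int_{t_1}^{t_2}\|\nabla z\|_2^2\,dt
\le2\,Y(t_1)\exp\big\{C_0\Lambda(y)^{-\sigma}(t_2-t_1)\big\}.
\]
\end{lemma}

\begin{proof}
We shall take $C_1\ge\Lambda(1)$, so that $K\ge1$. Define the convex function $F$ by
\[
F(0)=0,\qquad F'(\tau)=q\tau^{q-1}\big(2-\min\{1,(K/\tau)^\kappa\}\big).
\]
Then $\tau^q\le F(\tau)\le2\tau^q$ and $F'(\tau)\le2q\tau^{q-1}$. For $\tau>K$ we have
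$F''(\tau)\ge q\kappa K^\kappa\tau^{q-2-\kappa}$. Since $u\ge w$,
\[
mu^{m-1}F''(w)|\nabla w|^2\ge c_1K^\kappa|\nabla z|^2\quad\text{in }\{w>0\},
\qquad c_1=mq\kappa/\beta^2 .
\]
Also $u^p-a^p\le p(1+w)^{p-1}w$ in $\{w>0\}$.

Multiply the identity $(u-a)_t=\Dr u^m+u^p-a^p$ by $F'(w)\chi_\delta(w)$. Here
$0<\delta<\frac12$, and $\chi_\delta$ is smooth and nondecreasing, equal to $0$ on
$[0,\delta]$ and to $1$ on $[2\delta,\infty)$. By (D2), for positive times this
multiplier is supported away from $\partial\Omega$, in the region where $u$ is smooth.
So we may integrate by parts. The diffusion term containing $\chi_\delta'$ has the
favourable sign. Letting $\delta\to0$ we obtain, for $t\in[t_1,t_2]$,
\begin{equation}\label{en}
\int_\Omega F(w(t))\,d\nu+c_1K^\kappa\int_{t_1}^t\|\nabla z\|_2^2
\le\int_\Omega F(w(t_1))\,d\nu
+2pq\int_{t_1}^t\!\int_\Omega(1+w)^{p-1}w^q\,d\nu .
\end{equation}
The case $t_1=0$ follows by continuity.

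Where $w\le2K$, the last integrand is at most $(3K)^{p-1}F(w)$. Where $w>2K$, we have
$z\ge(1-2^{-\beta})w^\beta$. Since $p+q-1-2\beta=\kappa+p-m\le0$, in that region
\[
2pq(1+w)^{p-1}w^q\le C_2K^{\kappa+p-m}z^2,\qquad C_2=C_2(m,p,q,N).
\]
Moreover $\nu\{z\ne0\}=\nu\{w>K\}\le Y\le y$. Thus \eqref{FK} and the definition of $K$
give
\[
C_2K^{\kappa+p-m}\|z\|_2^2\le\frac{C_2}{C_1}K^\kappa\|\nabla z\|_2^2 .
\]
Choose $C_1=\max\{\Lambda(1),2C_2/c_1\}$. Then this contribution is absorbed by half of
the gradient term in \eqref{en}. Since $K^{p-1}=C_1^\sigma\Lambda(y)^{-\sigma}$,
Gronwall's lemma and the bounds $w^q\le F(w)\le2w^q$ conclude the proof.
\end{proof}

\begin{proposition}\label{osgood}
Assume \eqref{FK} and \eqref{O}. There is $C=C(m,p,q,N,\Lambda(1))$ such that
\[
Y(t)\le V\big(C\,[\,t+\log(2+Y(0))\,]\big)\qquad\text{for all }t\in[0,T].
\]
\end{proposition}

\begin{proof}
Let $y_i=e^i\max\{1,Y(0)\}$ and $t_0=0$. For $i\ge1$, let $t_i$ be the first time at
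which the continuous function $Y$ equals $y_i$, if there is one. We have
$Y(t_i)\le y_i$, and $Y\le y_{i+1}$ on $[t_i,t_{i+1}]$. So Lemma \ref{energy} gives
$e\le2\exp\{C_0\Lambda(y_{i+1})^{-\sigma}(t_{i+1}-t_i)\}$. As $e>2$,
\[
t_{i+1}-t_i\ge c\,\Lambda(y_{i+1})^\sigma
\ge c\int_{y_{i+1}}^{y_{i+2}}\Lambda(v)^\sigma\frac{dv}v .
\]
Given $t$, let $i$ be the largest index with $t_i\le t$. Then $Y(t)\le y_{i+1}$ and
\[
\int_1^{y_{i+1}}\Lambda(v)^\sigma\frac{dv}v\le\Lambda(1)^\sigma\log y_1+\frac tc .
\]
The claim follows from the definition of $V$.
\end{proof}

\begin{proposition}\label{smooth}
Assume \eqref{FK} and \eqref{U}. Let $t>0$ and $S=\max u(t)>0$. Then
\[
\min\big\{S^{m-p},\,(m-1)\,t\,S^{m-1}\big\}\le12\,\Psi\big(2\nu\{u(t)>S/2\}\big).
\]
\end{proposition}

\begin{proof}
By \eqref{AB}, Lemma \ref{stamp} applies to $u(t)^m$, with
$f=S^p+\frac S{(m-1)t}$ and $k=(S/2)^m\le S^m/2$. It gives
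$S^m\le6f\,\Psi(2\nu\{u(t)>S/2\})$. Now bound $f$ by twice the larger of its two terms.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{sharp}}\label{proofs}

\subsection{Global existence and upper bounds}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T>0$ and take $q=1$ and $a(t)=\eps_{T-t}$. Then $a'=a^p$, $a(0)=\eps_T$ and
$a(T)=1$. Let $w_j,Y_j,z_j$ be the quantities of Section \ref{Lq} associated with
$u_j$. By Proposition \ref{osgood},
\[
Y_j\le y:=V\big(C(T+L(T))\big)\qquad\text{on }[0,T].
\]
At $t=T$, letting $j\to\infty$, this is \eqref{mass}. The $L^q$ bound follows in the
same way, with $a\equiv0$.

Next apply Lemma \ref{energy} on $[0,T]$, with $q=1$ and this $y$. The level $K$ does
not depend on $j$. By the lemma and \eqref{FK}, the sequence $z_j$ is bounded in
$L^2(0,T;H^1(M))$. Let $U\Subset M$ be smooth, and let $C'$ denote constants
independent of $j$ and of $t\in[0,T]$. We have $u_j^{2\beta}\le C'(1+z_j^2)$ and
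$\|u_j(t)\|_{L^1(U)}\le y+\nu(U)$. H\"older's inequality and the embedding
$H^1(U)\subset L^{2N/(N-1)}(U)$ give
\[
\int_Uu_j^{2\beta+\frac1N}\,d\nu
\le\|u_j^{2\beta}\|_{L^{N/(N-1)}(U)}\,\|u_j\|_{L^1(U)}^{1/N}
\le C'\big(1+\|z_j\|_{H^1(M)}^2\big).
\]
Since $2\beta+\frac1N\ge m$, monotone convergence shows that $u\in L^m(U\times(0,T))$.
We can therefore pass to the limit in the weak formulation for $u_j$. Hence $u$ is a
global solution.

Finally, assume \eqref{U} and let $S=\max u_j(T)$. If $S\ge6$, then
$\{u_j(T)>S/2\}\subset\{w_j(T)>2\}$, and the latter set has measure at most $y/2$.
Proposition \ref{smooth} then gives
\[
S\le\big(12\Psi(y)\big)^{\frac1{m-p}}
+\Big(\frac{12\Psi(y)}{(m-1)T}\Big)^{\frac1{m-1}} .
\]
If $S<6$, then $S\le C\Psi(y)^{1/(m-p)}$, because $\Psi(y)\ge\Psi(1)>0$. Letting
$j\to\infty$ we get \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PS}]
Inequality \eqref{FK} holds with $\Lambda(v)=\max\{C_p^2,C_s^2v^{-2/N}\}$, which
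satisfies \eqref{O} and \eqref{U}. For this function,
\[
V(t)\le e^{Ct},\qquad\Psi(v)\le Cv^{2/N}\ \ (v>0),\qquad
\Psi(v)\le C(1+\log v)\ \ (v\ge1).
\]
Thus $H(t)\le C(1+t)$, and \eqref{ell} gives $H(\bar t)\le C(t+\ell)$. Since
$\ell\ge\log2$, \eqref{poly} follows from \eqref{sup}.

Now use Lemma \ref{energy} with $a\equiv0$ and any upper bound $y\ge1$ for $Y_j$. Since
$\Lambda(y)\ge C_p^2$, we obtain $\|u_j(t)\|_q\le2e^{Ct}\|u_0\|_q$. By Proposition
\ref{smooth} and Chebyshev's inequality, $S=\max u_j(t)$ satisfies
\[
\min\{S^{m-p},\,tS^{m-1}\}\le C\big(\|u_j(t)\|_q/S\big)^{2q/N}.
\]
Solving for $S$ and letting $j\to\infty$ gives \eqref{short}.
\end{proof}

\subsection{Lower bounds}
Throughout this subsection $u_0\ge0$ and $u_0\not\equiv0$. The first lemma shows that
the size of the datum is irrelevant.

\begin{lemma}\label{ignite}
Suppose that $-\Dr W=W^{p/m}$ has no positive solution on $M$. For every compact set
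$Z$ and every $A>0$ there are $j$ and $t_1$ such that $u_j\ge A$ on
$Z\times[t_1,\infty)$.
\end{lemma}

\begin{proof}
By (D1) and (D2), there are $j_0$, $\tau>0$, $\delta>0$ and a small ball
$B\Subset\Omega_{j_0}$ with $u_{j_0}(\tau)\ge\delta$ on $B$. Let $\lambda$ be the first
Dirichlet eigenvalue of $-\Dr$ in $B$. Let $\phi\ge0$ be the corresponding
eigenfunction, with $\max\phi=1$, extended by zero. Choose $0<\eps\le\delta$ with
$\lambda\eps^{m-p}\le1$. Then $\eps\phi^{1/m}$ is a stationary subsolution.

For $j\ge j_0$, let $\tilde u_j$ solve \eqref{dir} in $\Omega_j$ with datum
$\eps\phi^{1/m}$. By comparison, $\tilde u_j$ is nondecreasing in $t$ and in $j$, and
$\tilde u_j(t)\le u_j(t+\tau)$. By (D2), $\tilde u_j(t)^m$ converges uniformly, as
$t\to\infty$, to a solution $W_j\not\equiv0$ of $-\Dr W_j=W_j^{p/m}$ in $\Omega_j$. The
strong maximum principle gives $W_j>0$ in $\Omega_j$.

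The $W_j$ increase with $j$. So on each compact set the potentials $W_j^{p/m-1}$ are
uniformly bounded for large $j$. By Harnack's inequality, either $W_j$ converges to a
positive solution on $M$, or $W_j\to\infty$ locally uniformly. The first alternative is
excluded. Choose $j$ with $W_j>2A^m$ on $Z$, and then $t_1$ large.
\end{proof}

The second lemma converts the width of the region where $u$ is positive into height.

\begin{lemma}\label{height}
Let $U\Subset\Omega_j$ be open, $K>0$, $\tau=\frac2{p-1}K^{1-p}$ and $t_0\ge\tau$. If
$u_j\ge K$ on $\overline U\times[t_0,t_0+\tau]$, then
\[
u_j(t_0+\tau)^{m-p}\ge\frac{m-p}{4m}\,E_U\qquad\text{in }U .
\]
\end{lemma}

\begin{proof}
The function $w=\frac m{m-p}u_j^{m-p}$ is smooth near $\overline U\times[t_0,t_0+\tau]$,
and $\nabla w=u_j^{-p}\nabla u_j^m$. Hence
\[
\Dr w\le u_j^{-p}\Dr u_j^m=u_j^{-p}\partial_tu_j-1 .
\]
Integrating in time, we get
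\[
-\Dr\int_{t_0}^{t_0+\tau}w\,dt\ge\tau-\frac{K^{1-p}}{p-1}=\frac\tau2 .
\]
By the maximum principle, $\int_{t_0}^{t_0+\tau}w\,dt\ge\frac\tau2E_U$. On the other
hand, \eqref{AB} and $t_0\ge\tau$ give $w(t)\le2w(t_0+\tau)$ for
$t\in[t_0,t_0+\tau]$. Thus $w(t_0+\tau)\ge E_U/4$.
\end{proof}

\begin{proposition}\label{front}
Assume \textup{(G)}.
\begin{enumerate}
\item[(i)] If $\int_0^\infty D^\sigma<\infty$, then $u\equiv+\infty$ from some finite
time on.
\item[(ii)] Otherwise, define $\mathcal R(t)$ by $\int_0^{\mathcal R(t)}D^\sigma=t$.
There is $c=c(m,p,b)>0$ such that, for all large $t$,
\[
u(x,t)^{m-p}\ge c\int_{\max\{s(x),2\}}^{\mathcal R(ct)}\frac{d\tau}{D(\tau)}
\qquad\text{whenever }s(x)<\mathcal R(ct).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a subsolution.} Let $k=\frac1{m-1}$. Let $h(\xi)=\xi(2-\xi)$ on $[0,1]$,
with $h=0$ for $\xi\le0$ and $h=1$ for $\xi\ge1$. For $\eps,\eta>0$ to be chosen, set
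\[
\underline u(x,t)=K(t)\,h\big(R(t)-s(x)\big)^k,\qquad
K=\Big(\frac\eps{D(R)}\Big)^{\frac1{m-p}},\qquad R'=\eta K^{p-1},\quad R(0)=2 .
\]
Thus $\int_2^{R(t)}D^\sigma=c_0t$, with $c_0=\eta\eps^\sigma$. The function $R$ increases
to $+\infty$ as $t\uparrow T^*:=c_0^{-1}\int_2^\infty D^\sigma$. Also
$0\le K'\le\frac b{m-p}\eta K^p$.

We have $\underline u^m=K^mf(R-s)$, where $f=h^{k+1}$. The derivative $f'$ is
nonnegative, absolutely continuous on $\R$, and zero outside $(0,1)$. Therefore (G)
gives, in the sense of distributions,
\[
\Dr\underline u^m\ge K^m\big(f''(R-s)\,\rho^{-1}|\nabla s|^2-bD(s)f'(R-s)\big).
\]
To justify this when $s$ is only Lipschitz, test $\Dr s\le bD(s)$ with
$(f'(R-s)-\delta)_+\varphi$, where $\varphi\ge0$. Then integrate in time and let
$\delta\to0$. The limit is legitimate because $f''\in L^1(\R)$ and $R'>0$.

Consider the layer $0<R-s<1$. There $D(R)\le D(s)\le e^bD(R)$, and
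\[
0\le f'\le2(k+1)h^k,\qquad f''=(k+1)h^{k-1}\big(4k(1-h)-2h\big).
\]
Put $c_1=4k(k+1)/b$, $C_1=c_1+4(k+1)be^b$, $C_2=\frac b{m-p}+2k$ and
$\gamma=1+k(p-1)$. Since $K^mD(R)=\eps K^p$, in the layer we have
\[
\Dr\underline u^m\ge\eps K^ph^{k-1}(c_1-C_1h),\qquad
\underline u_t\le C_2\eta K^ph^{k-1},\qquad
\underline u^p=K^ph^{k-1}h^\gamma .
\]
So we need
\begin{equation}\label{need}
C_2\eta\le\eps(c_1-C_1h)+h^\gamma\qquad\text{for all }h\in(0,1).
\end{equation}
Choose $h_0=\frac{c_1}{2C_1}$, $\eps=\frac{h_0^\gamma}{2C_1}$ and
$\eta=\frac{\eps c_1}{2C_2}$. If $h\le h_0$, the first term on the right of
\eqref{need} is at least $\eps c_1/2=C_2\eta$. If $h\ge h_0$, then $h^\gamma\ge\eps C_1$,
so the right side is at least $\eps c_1$. Thus \eqref{need} holds.

Where $R-s\ge1$ we only need $K'\le K^p$, which holds because $C_2\eta\le1$. Hence
$\underline u$ is a weak subsolution on $M\times(0,T^*)$. It is bounded and compactly
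supported on $M\times[0,T]$ for each $T<T^*$.

\emph{Step 2: comparison.} By Lemmas \ref{exit} and \ref{ignite}, there is $t_1$ such
that $u_j(t_1)\ge\underline u(0)$ for all large $j$. So, given $T<T^*$, for all large
$j$ we have
\begin{equation}\label{plateau}
u_j(x,t_1+t)\ge K(t)\ge K(0)\qquad\text{if }0\le t\le T,\ s(x)\le R(t)-1 .
\end{equation}

In case (i), $T^*<\infty$ and $D(\tau)\to0$ as $\tau\to\infty$. Thus $K(t)\to\infty$ as
$t\uparrow T^*$. By \eqref{plateau} and \eqref{AB}, $u\equiv\infty$ for $t\ge t_1+T^*$.

In case (ii), $T^*=\infty$. Since $D$ is nonincreasing,
$\int_0^{R(t)-1}D^\sigma\ge c_0t$, that is, $R(t)-1\ge\mathcal R(c_0t)$. Let
$\tau_0=\frac2{p-1}K(0)^{1-p}$, let $t$ be large, and let $U=\{s<\mathcal R(c_0t)\}$.
By \eqref{plateau}, Lemma \ref{height} applies on
$\overline U\times[t_1+t,t_1+t+\tau_0]$ for large $j$. Together with Lemma
\ref{exit}(ii), it gives
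\[
u(x,t_1+t+\tau_0)^{m-p}\ge\frac{m-p}{12mb^2}
\int_{\max\{s(x),2\}}^{\mathcal R(c_0t)}\frac{d\tau}{D(\tau)}\qquad\text{in }U .
\]
Since $t\ge\frac12(t_1+t+\tau_0)$ for large $t$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
(i) The first assertion follows from Lemma \ref{ignite}. If $p_t$ is the heat kernel of
$M$, then $\sup_UE_U(x)=\int_0^\infty\!\int_Mp_t(x,y)\,d\mu(y)\,dt$. This is infinite
when $M$ is stochastically complete, so Lemma \ref{exit}(i) applies. If a positive
solution $W$ exists, then $AW^{1/m}$ is a stationary supersolution for every $A\ge1$.
For large $A$ it lies above $u_0$, and hence above each $u_j$.

(ii) Let $-(N-1)k_0^2$, with $k_0>0$, be a lower bound for the curvature, and let
$s=d(\cdot,o)$. The Laplacian comparison theorem gives $\Delta s\le(N-1)k_0\coth k_0$ in
$\{s>1\}$, in the sense of distributions. So (G) holds with $D\equiv1$, and
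$\mathcal R(t)=t$. By Proposition \ref{front}(ii), $u(x,t)^{m-p}\ge c^2t/2$ for
$s(x)\le ct/2$ and large $t$. The upper bound follows from \eqref{poly} once $t\ge\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}: manifolds with a prescribed Faber--Krahn
function}

A warped product over a fixed compact manifold would contain large, almost flat
regions, and would have only a Euclidean Faber--Krahn function. We avoid this by using
tori whose circles take turns at being short.

\smallskip
\emph{Step 1: regularization of $\Lambda$.} Let $D_0(s)=\Lambda(1)$ for $s\le0$, and
\[
D_0(s)=\sup_{0\le\tau\le s}\Lambda(e^\tau)\,e^{-2(s-\tau)/N}\qquad\text{for }s\ge0 .
\]
Then $D_0$ is nonincreasing and $e^{2s/N}D_0(s)$ is nondecreasing. For $s\ge0$ we have
$D_0(s)\ge\Lambda(e^s)$, with equality in case (ii) of the theorem. Moreover,
\[
D_0(s)^\sigma\le\sum_{0\le i\le s}\Lambda(e^i)^\sigma e^{-2\sigma(s-i-1)/N}.
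\]
Hence $\int_0^\infty D_0^\sigma<\infty$ if \eqref{O} fails.

Let $D=\Lambda(1)^{-1}D_0*\omega$, where $\omega$ is a smooth probability density
supported in $[1,2]$. Then $D$ is smooth and
\[
D=1\ \text{ on }[0,1],\qquad0\le-D'\le\tfrac2ND,\qquad
D_0\le\Lambda(1)D\le e^{4/N}D_0 .
\]
We redefine $D$ on $(-\infty,0)$ so that it is even.

\smallskip
\emph{Step 2: the manifold.} Let $s=s(r)$ solve $s'=\sqrt{D(s)}$, $s(0)=0$. This is a
diffeomorphism of $\R$ with $0<s'\le1$. Put $A(r)=\cosh s/\sqrt{D(s)}$. Then
$A\ge\cosh s\ge1$ and $|A'|\le2A$.

Choose smooth $1$-periodic functions $\chi_1,\dots,\chi_{N-1}\ge0$ with $\sum_i\chi_i=1$,
such that each $\chi_i$ vanishes on some interval. This is possible because
$N-1\ge2$. With $\mathbb T=\R/\mathbb Z$, let
\[
M=\R\times\mathbb T^{N-1},\qquad
g=dr^2+\sum_{i=1}^{N-1}A(r)^{2\chi_i(r)}\,d\theta_i^2 .
\]
This manifold is complete, and $d\mu=A\,dx$, where $dx=dr\,d\theta$. Furthermore,
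\[
|\nabla s|^2=D(s),\qquad\Delta s=A^{-1}(As')'=D(s)\tanh s .
\]
Thus (G) holds for the function $|s|$. The vector field $\xi=\tanh s\,\nabla s$
satisfies $\operatorname{div}\xi=D(s)$ and $|\xi|^2\le D(s)$. Integration by parts
yields the Hardy inequality
\begin{equation}\label{hardy}
\int_MD(s)f^2\,d\mu\le4\|\nabla f\|_2^2\qquad\text{for all }f\in\mathrm{Lip}_c(M).
\end{equation}

\smallskip
\emph{Step 3: large volumes.} Consider the cells $Q=(n,n+1)\times\mathbb T^{N-1}$,
$n\in\mathbb Z$. On each of them, $A$ varies by a factor at most $e^2$. Let $f_Q$ be the
mean of $f$ over $Q$ with respect to $dx$. We claim that, uniformly in $n$,
\begin{equation}\label{neumann}
\int_Q|f-f_Q|^2\,dx\le C\int_Q|\nabla f|^2\,dx .
\end{equation}
Let $P_0$ denote averaging in $r$, and $P_i$ averaging in $\theta_i$. These are
commuting orthogonal projections of $L^2(Q,dx)$, and $f_Q=P_0\cdots P_{N-1}f$. So it
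suffices to bound each $\|f-P_if\|$, where norms are taken in $L^2(dx)$. For $i=0$ the
bound is $\|\partial_rf\|$. For $i\ge1$, let $Q_i=J_i\times\mathbb T^{N-1}$, where
$J_i\subset(n,n+1)$ is an interval, of length independent of $n$, on which $\chi_i=0$.
Integrating first in $r$ and then in $\theta_i$, we get
\[
\|f-P_if\|_{L^2(Q)}\le C\|f-P_if\|_{L^2(Q_i)}+\|\partial_rf\|_{L^2(Q)}
\le C\|\partial_{\theta_i}f\|_{L^2(Q_i)}+\|\partial_rf\|_{L^2(Q)} .
\]
Since $|\partial_{\theta_i}f|\le|\nabla f|$ on $Q_i$, this proves \eqref{neumann}.

Now let $v\ge1$ and $\mu\{f\ne0\}\le v$. If $A\ge2v$ throughout $Q$, then $f$ vanishes on
at least half of $Q$ with respect to $dx$. Hence $f_Q^2\le\frac12\int_Qf^2\,dx$, and
\eqref{neumann} gives $\int_Qf^2\,d\mu\le C\int_Q|\nabla f|^2\,d\mu$.

Every other cell contains a point where $\cosh s<2v$. On such a cell
$|s|\le\log v+3$, and so $D(s)\ge cD(\log v)$. We estimate these cells by
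\eqref{hardy}. Since $D\le1$, adding the two contributions gives
\begin{equation}\label{large}
cD(\log v)\|f\|_2^2\le\|\nabla f\|_2^2 .
\end{equation}

\smallskip
\emph{Step 4: small volumes.} Let $\phi$ be Lipschitz on a cell $Q$. Let $G_0$ be the
integral of $|\nabla\phi|+|\phi|$ in the variable $r\in(n,n+1)$, and $G_i$ its integral
in the variable $\theta_i$. Then $|\phi|\le G_0$. Also $|\phi|\le A^{\chi_i}G_i$ for
$i\ge1$, because $|\partial_{\theta_i}\phi|\le A^{\chi_i}|\nabla\phi|$ and $A\ge1$. Hence
$|\phi|^N\le A\prod_{i=0}^{N-1}G_i$. Each $G_i$ is independent of the $i$-th variable,
so the Gagliardo--Loomis--Whitney inequality gives
\[
\int_Q|\phi|^{\frac N{N-1}}\,d\mu
\le\Big(\sup_QA\int_Q(|\nabla\phi|+|\phi|)\,dx\Big)^{\frac N{N-1}}
\le C\Big(\int_Q(|\nabla\phi|+|\phi|)\,d\mu\Big)^{\frac N{N-1}} .
\]
Summing over the cells, $\|\phi\|_{N/(N-1)}\le C(\|\nabla\phi\|_1+\|\phi\|_1)$ on $M$.

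Let $\mu\{f\ne0\}\le v\le1$. By \eqref{large}, $\|f\|_2\le C\|\nabla f\|_2$. Taking
$\phi=f^2$, we get
\[
\|f\|_2^2\le v^{1/N}\|f^2\|_{N/(N-1)}\le Cv^{1/N}\|f\|_2\|\nabla f\|_2 .
\]
Together with \eqref{large}, this proves \eqref{FK} with the function $c\Lambda$. Since
$D(\log v)\ge v^{-2/N}$ for $v\ge1$, it also proves \eqref{FK} with the function
$cv^{-2/N}$. For $N\ge3$ the latter is equivalent to \eqref{S}, by a theorem of Carron
\cite{Car}.

\smallskip
\emph{Step 5: conclusion.} If \eqref{O} fails, then $\int_0^\infty D^\sigma<\infty$, and
Proposition \ref{front}(i) proves (i). In case (ii) we have $D(s)\asymp\Lambda(e^s)$ for
$s\ge0$, so that $\mathcal R(t)\ge\log V(ct)$. On the compact set $\{|s|\le s_1\}$, with
$s_1\ge2$, Proposition \ref{front}(ii) gives
\[
u(x,t)^{m-p}\ge c\big(H(ct)-\Psi(e^{s_1})\big)\qquad\text{for large }t .
\]
Since $H(t)\to\infty$, (ii) follows.\qed

\section{Proof of Theorems \ref{mainw}, \ref{log}}\label{weights}

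\begin{proof}[Proof of Theorem \ref{mainw}]
Sections \ref{elliptic} and \ref{Lq}, the proofs of Theorems \ref{main} and \ref{PS}, and
Lemma \ref{ignite} hold for an arbitrary smooth $\rho>0$. So does the comparison with
$AW^{1/m}$. It suffices to take $M=\R^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Let $\nu\{f\ne0\}\le v$ and $R\ge0$. By H\"older's inequality and the Euclidean Sobolev
inequality,
\begin{equation}\label{tail}
\int_{|x|\ge R}\rho f^2\,dx
\le C\Big(v\sup_{|x|\ge R}\rho^{\frac{N-2}2}\Big)^{\frac2N}\|\nabla f\|_2^2 .
\end{equation}
With $R=0$, this gives \eqref{FK} with $\Lambda(v)=cv^{-2/N}$ for $v\le1$.

For $v\ge1$ take $R=ev^2$. Since $\rho\le C|x|^{-1}$ and $N\ge3$, the right side of
\eqref{tail} is at most $C\|\nabla f\|_2^2$. In $\{|x|<R\}$ we have
$\rho\le C(\log R)^\alpha|x|^{-2}$, and we use Hardy's inequality. We conclude that
\eqref{FK} holds with
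\[
\Lambda(v)=c\,(1+\log v)^{-\alpha}\qquad\text{for }v\ge1 .
\]
Thus \eqref{U} holds, and \eqref{O} holds exactly when $\alpha\sigma\le1$.

On the other hand, let $s=\log_+|x|$. For $|x|>1$ we have $|\nabla s|^2=|x|^{-2}$ and
$\Delta s=(N-2)|x|^{-2}$. So (G) holds with $D(s)=(1+s)^{-\alpha}$. If $\alpha\sigma>1$,
Proposition \ref{front}(i) gives (iii).

If $\alpha\sigma<1$, then $\log V(t)$ and $\mathcal R(t)$ are both of order
$t^{1/(1-\alpha\sigma)}$ for large $t$. If $\alpha\sigma=1$, they both lie between
$e^{ct}$ and $e^{Ct}$. In either case, for large $t$,
\[
H(t)\asymp(\log V(t))^{1+\alpha},\qquad
\int_2^{\mathcal R(t)}\frac{d\tau}{D(\tau)}\asymp\mathcal R(t)^{1+\alpha}.
\]
By \eqref{ell}, $\bar t\le Ct$ for $t\ge\ell$. So (i) and (ii) follow from \eqref{sup}
and Proposition \ref{front}(ii), because
$\gamma=\frac{1+\alpha}{(1-\alpha\sigma)(m-p)}$.
\end{proof}

\begin{thebibliography}{99}

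\bibitem{AT} D. Andreucci, A. F. Tedeev, \emph{Asymptotic properties of solutions to the
Cauchy problem for degenerate parabolic equations with inhomogeneous density on
manifolds}, arXiv:2008.12666.

\bibitem{ACP} D. Aronson, M. G. Crandall, L. A. Peletier, \emph{Stabilization of
solutions of a degenerate nonlinear diffusion problem}, Nonlinear Anal. 6 (1982),
1001--1022.

\bibitem{BG} L. Boccardo, T. Gallou\"et, \emph{Non-linear elliptic and parabolic
equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{BK} H. Brezis, S. Kamin, \emph{Sublinear elliptic equations in $\R^n$},
Manuscripta Math. 74 (1992), 87--106.

\bibitem{Br} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian},
Comment. Math. Helv. 56 (1981), 581--598.

\bibitem{Car} G. Carron, \emph{In\'egalit\'es isop\'erim\'etriques de Faber--Krahn et
cons\'equences}, S\'emin. Congr. 1, Soc. Math. France, 1996, 205--232.

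\bibitem{CSC} T. Coulhon, L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et
les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{DB} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous
medium equation}, Indiana Univ. Math. J. 32 (1983), 83--118.

\bibitem{Gr94} A. Grigor'yan, \emph{Heat kernel upper bounds on a complete non-compact
manifold}, Rev. Mat. Iberoamericana 10 (1994), 395--452.

\bibitem{GMP} G. Grillo, G. Meglioli, F. Punzo, \emph{Smoothing effects and infinite
time blowup for reaction-diffusion equations: an approach via Sobolev and Poincar\'e
inequalities}, J. Math. Pures Appl. 151 (2021), 99--131.

\bibitem{GMP2} G. Grillo, G. Meglioli, F. Punzo, \emph{Global existence of solutions and
smoothing effects for classes of reaction-diffusion equations on manifolds}, J. Evol.
Equ. 21 (2021), 2339--2375.

\bibitem{GMuP} G. Grillo, M. Muratori, F. Punzo, \emph{Blow-up and global existence for
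the porous medium equation with reaction on a class of Cartan--Hadamard manifolds}, J.
Differential Equations 266 (2019), 4305--4336.

\bibitem{MOP} G. Meglioli, F. Oliva, F. Petitta, \emph{Global existence for a Leibenson
type equation with reaction on Riemannian manifolds}, arXiv:2505.08304.

\bibitem{MP1} G. Meglioli, F. Punzo, \emph{Blow-up and global existence for solutions to
the porous medium equation with reaction and slowly decaying density},
arXiv:1911.06043.

\bibitem{MP2} G. Meglioli, F. Punzo, \emph{Blow-up and global existence for the
inhomogeneous porous medium equation with reaction}, arXiv:2007.12005.

\bibitem{Sacks} P. E. Sacks, \emph{Global behavior for a class of nonlinear evolution
equations}, SIAM J. Math. Anal. 16 (1985), 233--250.

\bibitem{SGKM} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov, A. P. Mikhailov,
\emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, Berlin, 1995.

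\bibitem{Vaz} J. L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory},
Oxford University Press, 2007.

\end{thebibliography}

\end{document}
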